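\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\bar\alpha}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\tB}{\widetilde{\Box}}

\begin{document}

\begin{center}
{\bf\Large The Holographic Weyl Anomaly of Einstein--Scalar Gravity\\[4pt] at Higher Orders in Sources and Derivatives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the conformal anomaly of Einstein gravity coupled to a scalar that is dual to a relevant operator of dimension $d-\al$. The scalar back-reacts and the boundary metric is arbitrary. A term with $2n$ sources and $2k$ derivatives can occur when $d=2k+2n\al$. For four sources we obtain a closed formula, valid for every $k$, as a finite sum of invariants of the ambient metric. For any number of sources and any even potential we obtain the complete integrated anomaly through six derivatives. For every $n$ and $k$ we find its part quadratic in the Ricci tensor of the Weyl-invariant metric built from the sources. We prove that for a free scalar the anomaly never vanishes, and that its sign on the round sphere is $(-1)^{n+k}$. The logarithmic coefficient of the bare action is shown to be $2k/d$ times the anomaly. This explains an earlier report that the terms without derivatives vanish.
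\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence \cite{Mal,GKP,Wit} the boundary values of bulk fields act as sources, and the on-shell action generates the correlation functions of the dual operators. This action is divergent. Its power divergences are cancelled by local covariant counterterms, and the logarithmic divergence that remains is the Weyl anomaly \cite{HS,HSS}. The anomaly depends only on the near-boundary solution, so it is a local functional of the sources.

We consider Einstein gravity in $d+1$ dimensions with a scalar dual to an operator of dimension $d-\al$, where $0<\al<d/2$. In Fefferman--Graham coordinates \cite{FG},
\begin{equation}
G=\frac{dz^2+g_z}{z^2},\qquad g_z=g+\cdots,\qquad \Phi=z^{\al}(\phi+\cdots).
\end{equation}
In these expansions each pair of boundary derivatives comes with a factor $z^2$, and each further pair of sources with a factor $z^{2\al}$ \cite{HSS,HMS}. An anomaly $L_{n,k}$ with $2n$ sources and $2k$ derivatives can therefore appear when
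\begin{equation}
d=2k+2n\al. \label{res}
\end{equation}

For $n=1$ the anomaly is known at every $k$. It is proportional to $\int\phi P_{2k}\phi$, where $P_{2k}$ is the conformal power of the Laplacian \cite{GJMS,PetS,GZ}, for which explicit formulas exist \cite{Juhl}. At this order the back-reaction plays no role. It first matters for $n=2$. Mir \cite{Mir} studied a free back-reacting scalar in general dimension for
\[
(n,k)=(1,1),\ (1,2),\ (2,1),\ (2,0),\ (3,0),
\]
and reported that the last two anomalies vanish.

The Hamilton--Jacobi method \cite{dBVV,PS} reaches further. Papadimitriou \cite{Pap} solved it through four derivatives for an arbitrary potential, which in effect determines $L_{n,k}$ for $k\le2$; see also \cite{EH}. Six-derivative terms were found for a marginal source in $d=6$ \cite{RSZ}. On a flat boundary, anomalies of three-point functions and of particular scalar four-point diagrams were obtained in \cite{vR,BMS1,BMS2}. The graviton exchange diagram is known in pure AdS \cite{DFMMR,CGP}, but to our knowledge its anomaly has not been given for general $k$, even on a flat boundary. In conformal geometry, families of invariant multilinear operators have been built from the ambient metric \cite{CLY,CC}. Those constructions do not say which combination gravity selects.

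We go beyond these results in three ways. First, we find $L_{2,k}$ in closed form for every $k$ and every boundary metric; the result is \eqref{main}. It is the counterpart of $\int\phi P_{2k}\phi$ at the first order where gravity contributes. Second, for every $n$ and every even potential we find the complete six-derivative anomaly \eqref{k3}, and for every $n$ and $k$ we find the terms quadratic in the Ricci tensor \eqref{quad}. Third, for a class of potentials that includes the free scalar, we prove that $L_{n,k}\neq0$ at every resonance \eqref{res}, with the signs \eqref{sphere} and \eqref{signs}.

The paper uses two separate methods. In section \ref{setup} we define the anomaly and relate it to the quantity computed in \cite{Mir}. In section \ref{HJ} we use the Hamilton--Jacobi equation to treat general $n$. In section \ref{amb} we solve the back-reacted field equations in the ambient space to treat $n=2$ and general $k$, and we compare the two methods where they overlap.

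\section{Asymptotically AdS gravity with a scalar field}\label{setup}

We work in Euclidean signature with unit AdS radius and $d\ge3$. Spheres have positive curvature. The action is $\frac{d-1}{8\pi G_N}\,\cI$, with
\begin{align}
\cI&=\int d^{d+1}x\sqrt G\Big[-\frac{R[G]}{2(d-1)}+\frac12(\partial\Phi)^2-\frac12U(\Phi)\Big]-\frac1{d-1}\int d^dx\sqrt\gamma\,K,\\
U&=d+\lambda_\al\Phi^2+\sum_{l\ge2}U_l\Phi^{2l},\qquad \lambda_\beta\equiv\beta(d-\beta).
\end{align}
The canonically normalized field is $\sqrt{(d-1)/8\pi G_N}\,\Phi$, and its mass is $m^2=-\lambda_\al$. A free scalar has all $U_l=0$. The metric equation is
\begin{equation}
R_{\mu\nu}=(d-1)\partial_\mu\Phi\partial_\nu\Phi-U\,G_{\mu\nu}. \label{einstein}
\end{equation}

The boundary $M$ is closed. From now on $\int$ denotes the integral over $M$ with the volume element of the metric in use. For a metric $\gamma$ on $M$ we write $\Delta=-\nabla^2$ and
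\begin{equation}
J=\frac{R}{2(d-1)},\qquad P_{ij}=\frac{R_{ij}-J\gamma_{ij}}{d-2}.
\end{equation}
Put $z=e^{-r}$, $G=dr^2+\gamma$ and $K_{ij}=\frac12\dot\gamma_{ij}$. Then $\cI$ is the radial integral of
\begin{equation}
\cL=\int\Big[-\frac{K^2-K_{ij}K^{ij}}{2(d-1)}+\frac12\dot\Phi^2+\frac12|\nabla\Phi|^2-J-\frac12U\Big].
\end{equation}

Let $\cW[\gamma,\Phi]$ be a local covariant functional, and define
\begin{equation}
\Pi^{ij}=\frac2{\sqrt\gamma}\frac{\delta\cW}{\delta\gamma_{ij}},\qquad p=\frac1{\sqrt\gamma}\frac{\delta\cW}{\delta\Phi},\qquad \cK_{ij}=\Pi\gamma_{ij}-(d-1)\Pi_{ij}.
\end{equation}
Completing squares gives, for any configuration,
\begin{align}
\cL+\dot\cW&=\int\Big[\cC+\frac12(\dot\Phi+p)^2-\frac{(K-\cK)^2-|K_{ij}-\cK_{ij}|^2}{2(d-1)}\Big],\label{squares}\\
\cC&=\frac12\big(\cK_{ij}\Pi^{ij}-p^2+|\nabla\Phi|^2-U\big)-J.\label{C}
\end{align}
The Hamilton--Jacobi equation is $\cC=0$.

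Assign the weight $w=2k+2n\al$ to a term with $2n$ scalars and $2k$ derivatives. We recall why $\cC=0$ can be solved pointwise at all weights below $d$ \cite{PSS,dBVV,PS}. Start from $\cW=\int(1+\frac\al2\Phi^2)$ and put $\cC[N]=\int N\cC$. Let $V_N$ be the variation $\delta\gamma_{ij}=2N\cK_{ij}$, $\delta\Phi=-Np$. Its lowest-weight part is the Weyl transformation $\delta_N$, given by $\delta\gamma_{ij}=2N\gamma_{ij}$, $\delta\Phi=-\al N\Phi$.

The bracket of two Hamiltonian constraints is a momentum constraint, which vanishes because $\cW$ is covariant. Hence $V_N\cC[N']=V_{N'}\cC[N]$. If $\cC$ vanishes below weight $w$, the choice $N'=1$ gives
\begin{equation}
\delta_N\cC_w[1]=(d-w)\,\cC_w[N]. \label{WZ}
\end{equation}
Adding a term $\cW_w$ of weight $w$ to $\cW$ changes $\cC_w[N]$ by $\delta_N\cW_w$ and leaves lower weights alone. For $w<d$, the choice $\cW_w=-\cC_w[1]/(d-w)$ therefore removes $\cC_w$. We stop at $w=d$ and define
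\begin{equation}
L=\cC_d[1]=\sum_{2k+2n\al=d}L_{n,k}.
\end{equation}
By \eqref{WZ}, each $L_{n,k}$ is Weyl invariant. The term $n=0$ is the anomaly of pure gravity, and we take $n\ge1$ below.

The flow equations $K_{ij}=\cK_{ij}$, $\dot\Phi=-p$ have a formal solution in powers of $z$, without logarithms. By \eqref{squares}, this \emph{flow solution} solves the field equations below the order $z^d$ in $g_z$ and below the order $z^{d-\al}$ in $\Phi$. The Fefferman--Graham coefficients are unique below these orders \cite{HSS,HMS}. A true solution thus differs from it by $O(z^d\log z)$ and $O(z^{d-\al}\log z)$ respectively, and the squares in \eqref{squares} have a convergent radial integral. It follows that
\begin{equation}
\cI+\cW=L[g,\phi]\,\log(1/z)+O(1)
\end{equation}
at a cutoff $z$. So $\cW$ is the counterterm action and $L$ is the integrated anomaly.

For a bulk function $f$ that is a sum of powers of $z$, let $\langle f\rangle$ be the coefficient of $\log(1/z)$ in its cut-off integral. We call this the residue. For two tensors, $\langle A,B\rangle$ is the residue of their full contraction. The derivative of a power of $z$ is never $1/z$, so divergences have no residue and we may integrate by parts freely. By \eqref{squares}, $L$ is the residue of the bulk Lagrangian on the flow solution.

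Reference \cite{Mir} computes instead the coefficient $L^{\rm bare}$ of $\log(1/z)$ in $\cI$ alone. This differs from $L$, because $\cW$ contains logarithms when it is evaluated on a true solution. On shell, the Hamiltonian constraint and the tangential trace of \eqref{einstein} read
\[
\cL=\int\big(|\nabla\Phi|^2-2J-U\big),\qquad \dot K+K^2=R-(d-1)|\nabla\Phi|^2+dU.
\]
They combine to
\begin{equation}
d\,\cL+\partial_r^2\,\mathrm{Vol}(\gamma)=2\int\Big(\frac12|\nabla\Phi|^2-J\Big).
\end{equation}
The term of $\mathrm{Vol}(\gamma)$ that neither grows nor decays exponentially is at most linear in $r$. Therefore $L^{\rm bare}=\frac2d\langle\frac12|\nabla\Phi|^2-J\rangle$, and the right side can be evaluated on the flow solution.

Now multiply $\frac12|\nabla\Phi|^2-J$ in $\cL$ by a constant $\tau$. This multiplies $L_{n,k}$ by $\tau^k$. The induced change of the flow solution is subleading in $z$, so by the field equations it does not change the residue to first order. Differentiating at $\tau=1$ gives $\langle\frac12|\nabla\Phi|^2-J\rangle=\sum kL_{n,k}$, and hence
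\begin{equation}
L^{\rm bare}_{n,k}=\frac{2k}{d}\,L_{n,k}. \label{bare}
\end{equation}
The two coefficients agree in pure gravity, where $2k=d$. For $k=0$ the bare coefficient vanishes for every potential and carries no information about the anomaly.

\section{Anomaly from the Hamilton--Jacobi equation}\label{HJ}

For $\phi>0$, Weyl invariance gives
\begin{equation}
L_{n,k}[g,\phi]=L_{n,k}[\hat g,1],\qquad \hat g=\phi^{2/\al}g.
\end{equation}
This use of $\hat g$ appears in \cite{BST}. Since $L_{n,k}$ is polynomial in $\phi$ and its derivatives, positive sources determine it. It is therefore enough to know $\cW$ on slices where $\Phi$ is a constant, which we also call $\phi$. On such a slice write
\[
\cW=\int H(\phi)+\sum_{l\ge1}\cW_l,\qquad \Pi^{ij}=H\gamma^{ij}+\pi^{ij},\qquad \cK_{ij}=H\gamma_{ij}+\kappa_{ij},\qquad p=H'+q,
\]
where a subscript $l$ denotes the part with $2l$ derivatives. Then $\cC=0$ splits into
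\begin{align}
dH^2-H'^2&=U,\qquad H=1+\tfrac\al2\phi^2+\cdots,\label{super}\\
H\pi-H'q&=J+\tfrac12\big(q^2-\kappa_{ij}\pi^{ij}\big).\label{local}
\end{align}
We have $\int\pi_l=(d-2l)\cW_l$ and $\int q_l=\partial_\phi\cW_l$. The integral of \eqref{local} is thus
\begin{equation}
\cD_l\cW_l=\delta_{l1}\int J+\frac12\sum_{l'=1}^{l-1}\int\big(q_{l'}q_{l-l'}-\kappa_{l'}\cdot\pi_{l-l'}\big),\qquad \cD_l=(d-2l)H-H'\partial_\phi. \label{rec}
\end{equation}
The product $\kappa_l\cdot\pi_{l'}$ is symmetric in $l$ and $l'$. The tensor $\pi_l^{ij}$ follows from varying $\cW_l$, and $q_l$ follows pointwise from \eqref{local}. This closes the recursion without ever varying a non-constant scalar. It is the derivative expansion of \cite{PSS,Pap}, restricted to slices of constant $\Phi$.

Fix a resonance \eqref{res} with $k\ge1$. To lowest order, $\cD_l$ multiplies $\phi^{2n'}$ by $d-2l-2n'\al$. This is positive for all $l\le k$ and $n'\le n$, except that it vanishes at $(n',l)=(n,k)$. Given an even series $Y(\phi)$, let $X$ be the even polynomial of degree at most $2n-2$ that solves $\cD_kX=Y$ through that order. Define the number $\cO[Y]$ by
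\begin{equation}
Y-\cD_kX=\cO[Y]\,\phi^{2n}+O(\phi^{2n+2}).
\end{equation}
Only the coefficients of $H$ through $\phi^{2n}$ enter. An integrating factor gives the equivalent form
\begin{equation}
\cO[Y]=\al\,\mathop{\rm Res}_{\phi=0}\frac{Y}{\phi^{2n}H'}\exp\Big[-2n\int_0^\phi\Big(\frac{\al H}{H'}-\frac1\varphi\Big)d\varphi\Big].
\end{equation}
If the right side of \eqref{rec} at $l=k$ is $\sum_aY_a(\phi)\int\mathcal R_a$, with curvature invariants $\mathcal R_a$, then
\begin{equation}
L_{n,k}=-\sum_a\cO[Y_a]\int\mathcal R_a(\hat g). \label{rule}
\end{equation}
In the formulas for $L_{n,k}$ with $k\ge1$, all curvatures and volume elements are those of $\hat g$ unless we say otherwise.

We use the Lichnerowicz Laplacian $\Delta_Lh_{ij}=\Delta h_{ij}-2R_{iajb}h^{ab}+2R_{(i}{}^ah_{j)a}$, the identity $\nabla^jP_{ij}=\nabla_iJ$, and the variation
\begin{equation}
\delta R_{ij}=\tfrac12\Delta_Lh_{ij}+\nabla_{(i}\nabla^ah_{j)a}-\tfrac12\nabla_i\nabla_j\tr h,\qquad h=\delta\gamma. \label{dRic}
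\end{equation}
We also need two symmetric functions of $P$ and the Bach tensor:
\begin{gather}
\sigma_2=\tfrac12(J^2-|P|^2),\qquad \sigma_3=\tfrac16(J^3-3J|P|^2+2\,\tr P^3),\nonumber\\
B_{ij}=-\Delta_LP_{ij}-\nabla_i\nabla_jJ+d\,P_{ia}P^a{}_j-|P|^2\gamma_{ij}.
\end{gather}

\subsection{$k\le2$, general $n$ and $d$}\label{low}

These cases are the resonant terms of the solution in \cite{Pap}. We derive them because they are the input for the next order.

For $k=0$, the anomaly is $\int\phi^{2n}$ times the coefficient of $\phi^{2n}$ in $\frac12(dH^2-H'^2-U)$, with $H$ solved through order $\phi^{2n-2}$. For $k=1$ we have $\cW_1=F\int J$, where
\begin{equation}
\cD_1F=1.
\end{equation}
The corresponding momenta are
\begin{equation}
\pi_{1\,ij}=\frac{d-2}{d-1}F(J\gamma_{ij}-P_{ij}),\qquad \kappa_{1\,ij}=(d-2)FP_{ij},\qquad q_1=F'J.
\end{equation}
Inserting them in \eqref{rec} gives $\cW_2=\int(\mu J^2-\nu\sigma_2)$, where
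\begin{equation}
\cD_2\mu=\frac12F'^2,\qquad \cD_2\nu=\frac{(d-2)^2}{d-1}F^2. \label{munu}
\end{equation}
By \eqref{rule},
\begin{equation}
L_{n,1}=-\cO[1]\int J,\qquad L_{n,2}=\int\Big(\frac{(d-2)^2}{d-1}\cO[F^2]\,\sigma_2-\frac12\cO[F'^2]\,J^2\Big).
\end{equation}
In terms of the original sources, $\int J(\hat g)=\int\big[J(g)\phi^{2n}+\frac n\al\phi^{2n-2}|\nabla\phi|^2\big]$.

For a free scalar, $H=1+\frac\al2\phi^2-\frac{d\al^2}{8(d-4\al)}\phi^4+\cdots$, and we find
\begin{align}
L_{2,0}&=\frac{\al^3}2\int\phi^4,\qquad L_{3,0}=-\frac{9\al^4}4\int\phi^6,\qquad L_{2,1}=-\frac{\al^2(6\al+7)}8\int J,\label{ex1}\\
L_{2,2}&=\frac{\al^2}{16(\al+1)^2}\int\Big[\al(6\al^2+17\al+9)J^2+2(3\al^3+13\al^2+21\al+9)\sigma_2\Big].\label{ex2}
\end{align}
We also have $L_{1,1}=\frac12\int\phi P_2\phi$ and $L_{1,2}=-\frac18\int\phi P_4\phi$, where $P_{2k}=\Delta^k+\cdots$.

The quantity listed in \cite{Mir} is $-\frac{d-1}{8\pi G_N}L^{\rm bare}$, expressed through the canonical field. With \eqref{bare}, our formulas reproduce the results there for $(1,1)$ and $(1,2)$, the $R\phi^4$ term for $(2,1)$, and the two zeros. The $\phi^3\nabla^2\phi$ term given there for $(2,1)$ is $3/4$ of the value that Weyl invariance requires.

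\subsection{$k=3$, general $n$ and $d$}

The trace $\pi_2$ is the Weyl variation of $\cW_2$. Since $J\gamma_{ij}-P_{ij}$ is conserved, it equals
\[
\pi_2=(d-4)(\mu J^2-\nu\sigma_2)+2\mu\,\Delta J.
\]
Equations \eqref{local} and \eqref{munu} then give
\begin{equation}
q_2=\mu'J^2-\nu'\sigma_2+\frac{2H\mu}{H'}\Delta J.
\end{equation}
This is regular at $\phi=0$, because $\mu=O(\phi^2)$.

The term $\int\kappa_1\cdot\pi_2$ is $(d-2)F$ times the variation of $\cW_2$ along $\delta\gamma_{ij}=2P_{ij}$. For this variation, \eqref{dRic} gives
\begin{gather*}
\delta\sqrt\gamma=J\sqrt\gamma,\qquad \delta J=-\frac{J^2+(d-2)|P|^2}{d-1},\qquad \delta\sigma_2=J\delta J-P^{ij}\delta P_{ij}+2\,\tr P^3,\\
(d-2)\,\delta P_{ij}=\Delta_LP_{ij}+\nabla_i\nabla_jJ-\delta J\,\gamma_{ij}-2JP_{ij}.
\end{gather*}
Therefore
\begin{equation}
\delta\!\int J^2=\int\Big(\frac{4(d-2)}{d-1}J\sigma_2-J^3\Big),\qquad \delta\!\int\sigma_2=\frac1{d-2}\int\big(3(d-4)\sigma_3+P^{ij}B_{ij}\big).
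\end{equation}
The right side of \eqref{rec} at $l=3$ is $\int(q_1q_2-\kappa_1\cdot\pi_2)$. The complete six-derivative anomaly is thus
\begin{align}
L_{n,3}=-\int\Big\{&\cO\big[F'\mu'+(d-2)F\mu\big]\,J^3-\cO\Big[F'\nu'+\frac{4(d-2)^2}{d-1}F\mu\Big]\,J\sigma_2\nonumber\\
&+2\,\cO\Big[\frac{HF'\mu}{H'}\Big]\,|\nabla J|^2+\cO[F\nu]\,\big(3(d-4)\sigma_3+P^{ij}B_{ij}\big)\Big\}. \label{k3}
\end{align}
The same four invariants occur for every $n$ and every potential.

As a check, take $n=1$. The $\phi^2$ coefficients of $F$, $\mu$ and $\nu$ are $-\al/8$, $\al^2/64$ and $-d\al/(8(d-1))$, and \eqref{k3} becomes
\[
L_{1,3}=\frac{\al}{128}\int\Big[\al|\nabla J|^2+\al(\al-2)J^3+16\al J\sigma_2+48\sigma_3+\frac{16}{d-4}P^{ij}B_{ij}\Big].
\]
The integral is the total sixth-order $Q$-curvature of $\hat g$. Hence $L_{1,3}=\frac1{128}\int\phi P_6\phi$, in agreement with \cite{GZ}.

\subsection{General $n$, $k$ and $d$: terms quadratic in the Ricci tensor}

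Call an expression $O(\Ric^m)$ if each of its terms has at least $m$ factors of the Ricci tensor or its covariant derivatives. The Weyl tensor is not assumed small. A metric variation lowers $m$ by at most one. The operator $\Delta_L$ commutes with the trace. It commutes with the divergence and with $\nabla_i\nabla_j$ up to terms with one more Ricci factor. In particular, $B_{ij}$ is transverse and traceless up to $O(\Ric^2)$.

For a polynomial $a(y)$, put
\[
\{a\}=\int\big(P^{ij}a(\Delta_L)P_{ij}-J\,a(\Delta)J\big).
\]
We show by induction on the number of derivatives that
\begin{equation}
\sum_{l\ge2}\cW_l=\{a\}+\int J\,b(\Delta)J+O(\Ric^3), \label{ansatz}
\end{equation}
where the coefficients of $y^{l-2}$ in $a$ and $b$ are functions of $\phi$ that belong to $\cW_l$.

Varying \eqref{ansatz} with \eqref{dRic} gives, up to $O(\Ric^2)$,
\begin{align*}
\pi_{ij}&=\pi_{1\,ij}-\frac2{d-2}\,a(\Delta_L)B_{ij}+\frac2{d-1}(\nabla_i\nabla_j+\gamma_{ij}\Delta)\,b(\Delta)J,\\
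\kappa_{ij}&=(d-2)FP_{ij}+\frac{2(d-1)}{d-2}\,a(\Delta_L)B_{ij}-2\nabla_i\nabla_j\,b(\Delta)J.
\end{align*}
Since $\pi^{ij}$ is conserved and $\kappa\cdot\pi$ is symmetric, $b$ drops out of $\int\kappa\cdot\pi$. To this order we have $\int P\cdot a(\Delta_L)B=-\{ya\}$ and $\int|a(\Delta_L)B|^2=\{y^2a^2\}$. Hence
\begin{equation}
\int\kappa\cdot\pi=-\frac{(d-2)^2}{d-1}\Big\{\frac{\Omega_T^2}{y^2}\Big\},\qquad \Omega_T\equiv yF-\frac{2(d-1)}{(d-2)^2}\,y^2a.
\end{equation}
To first order in the Ricci tensor, \eqref{local} gives $q=Z(\Delta)J$ with $Z=F'+2yHb/H'$. Define
\begin{equation}
\epsilon=\frac{H'^2}{H^2},\qquad \Omega_S=-\frac{yH}{H'}Z.
\end{equation}
Then $y^2Z^2=\epsilon\,\Omega_S^2$.

The right side of \eqref{rec} is therefore again of the form \eqref{ansatz}, which completes the induction. Let $\cD$ act on the coefficient of $y^l$ as $\cD_l$. The recursion becomes
\begin{equation}
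\cD(y^2a)=\frac{(d-2)^2}{2(d-1)}\Omega_T^2,\qquad \cD(y^2b)=\frac12\epsilon\,\Omega_S^2. \label{ab}
\end{equation}
From $\cD_1F=1$ we get $\epsilon\,\Omega_S=y/H-(d-2)yF-2y^2b$. Using also $\cD_1(1/H)=d-2+\epsilon$, we can rewrite \eqref{ab} as
\begin{equation}
\cD\,\Omega_T=y-\Omega_T^2,\qquad \cD(\epsilon\,\Omega_S)=\epsilon\,(y-\Omega_S^2).
\end{equation}
These are the familiar Riccati equations for the tensor and scalar fluctuations of a flat domain wall; compare \cite{PS2}. Here they hold to all orders in the Weyl curvature.

Expand $\Omega_T=\sum_{l\ge1}(-1)^{l+1}\omega_ly^l$ and $\Omega_S=\sum_{l\ge1}(-1)^{l+1}\varpi_ly^l$. For $l<k$,
\begin{equation}
\cD_l\,\omega_l=\delta_{l1}+\sum_{l'=1}^{l-1}\omega_{l'}\omega_{l-l'},\qquad
\Big(\cD_l-2H''+\frac{2H'^2}H\Big)\varpi_l=\delta_{l1}+\sum_{l'=1}^{l-1}\varpi_{l'}\varpi_{l-l'}. \label{omegas}
\end{equation}
We need $\omega_l$ through order $\phi^{2n}$ and $\varpi_l$ through order $\phi^{2n-2}$. Put
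\begin{equation}
c^T_{n,k}=\cO\Big[\sum_{l=1}^{k-1}\omega_l\,\omega_{k-l}\Big],\qquad c^S_{n,k}=\cO\Big[\epsilon\sum_{l=1}^{k-1}\varpi_l\,\varpi_{k-l}\Big].
\end{equation}
By \eqref{rule} and \eqref{ab}, for every $n\ge1$ and $k\ge2$,
\begin{align}
L_{n,k}=\frac{(-1)^{k+1}}2\int\Big[&\frac{(d-2)^2}{d-1}\,c^T_{n,k}\big(P^{ij}\Delta_L^{k-2}P_{ij}-J\Delta^{k-2}J\big)\nonumber\\
&+c^S_{n,k}\,J\Delta^{k-2}J\Big]+O(\Ric^3). \label{quad}
\end{align}

\subsection{General $n$, $k$ and $d$: signs}

In this subsection we assume
\begin{equation}
(-1)^lU_l\le0\qquad\text{for all } l\ge2. \label{class}
\end{equation}
This includes the free scalar and the scalar with a positive quartic coupling. In the variable $u=-\phi^2$, the series $d-U$ then has non-negative coefficients.

Take first a round sphere of radius $\ell$ with a constant source, and put $v=-\ell^{-2}$. Write
\[
\cW=\int(1-\mathsf w),\qquad \mathsf w=\sum_{l+l'\ge1}w_{ll'}u^lv^{l'},\qquad w_{10}=\frac\al2.
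\]
By symmetry $\Pi^{ij}=\Pi\gamma^{ij}/d$ and $p$ is constant. With $\mathsf e=(d-2v\partial_v)\mathsf w$, equation \eqref{C} becomes
\begin{equation}
2\cC=-2\mathsf e+\frac{\mathsf e^2}d+4u(\partial_u\mathsf w)^2+dv+(d-U).
\end{equation}
For $(l,l')\ne(0,0),(1,0)$, the coefficient of $u^lv^{l'}$ in $\cC$ is
\[
-(d-2l'-2l\al)\,w_{ll'}+\rho_{ll'}.
\]
Here $\rho_{ll'}$ is a polynomial with non-negative coefficients in the lower $w$'s. We have $\rho_{01}=d/2$. For $l+l'\ge2$, the term $\mathsf e^2$ contributes to $\rho_{ll'}$ a positive multiple of $w_{10}w_{l-1,l'}$ or of $w_{01}w_{0,l'-1}$. By induction, every $w_{ll'}$ of weight below $d$ is positive, and so is $\rho_{nk}$. At every resonance, therefore,
\begin{equation}
L_{n,k}\big|_{S^d}=(-1)^{n+k}\rho_{nk}\,\phi^{2n}\ell^{-2k}\,\mathrm{Vol}(S^d),\qquad \rho_{nk}>0. \label{sphere}
\end{equation}

Next let $k\ge2$. We have just shown that $H=1-\eta(u)$, where $\eta=\frac\al2u+\cdots$ has positive coefficients through order $u^n$. In this variable
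\begin{gather*}
\cD_l=(d-2l-2\al\,u\partial_u)-\big[(d-2l)\eta+(4\eta_u-2\al)\,u\partial_u\big],\\
-2H''+\frac{2H'^2}H=-2\al-\Big[4\eta_u-2\al+8u\eta_{uu}+\frac{8u\eta_u^2}{1-\eta}\Big],\qquad \epsilon=-\frac{4u\eta_u^2}{(1-\eta)^2}.
\end{gather*}
Both square brackets raise the power of $u$ and have non-negative coefficients. The remaining diagonal factors are positive at all the orders needed in \eqref{omegas}. By induction, $\omega_l$ and $\varpi_l$ have positive coefficients in $u$ at those orders.

The same form of $\cD_k$ shows that $(-1)^n\cO[Y]>0$ whenever the coefficients of $Y$ through $u^n$ are non-negative and not all zero. Since $-\epsilon$ has non-negative coefficients and begins with $\al^2u$, we conclude that
\begin{equation}
(-1)^nc^T_{n,k}>0,\qquad (-1)^nc^S_{n,k}<0. \label{signs}
\end{equation}

In particular the anomaly survives in flat space. For a flat metric $g$ and $\phi=e^{\al\zeta}$, the part of \eqref{quad} quadratic in $\zeta$ is $\frac12(-1)^{k+1}c^S_{n,k}\int\zeta\Delta^k\zeta$, which is not zero. For $k\le1$ the same conclusion follows from \eqref{sphere} and section \ref{low}. So under \eqref{class} the flat-space $2n$-point function has a scale anomaly at every resonance.

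\section{Anomaly from the back-reacted equations in the ambient space}\label{amb}

We now take $n=2$ and arbitrary $k$, so that $d=2k+4\al$. The potential is again unrestricted.

\subsection{$n=2$: the graviton exchange}

Expand the flow solution in powers of $\phi$, and let $G$ and $\Phi$ now denote the leading terms. Thus $G$ is the Einstein metric determined by $g$, and $\Phi$ solves the linear equation on it. Put $\x=-\Box_G$ and $\Sigma=\Phi^2$. Then $\x\Phi=\lambda_\al\Phi$ and $(\partial\Phi)^2=(\lambda_\al-\x/2)\Sigma$. The stress tensor and its trace are
\begin{equation}
T_{\mu\nu}=\partial_\mu\Phi\partial_\nu\Phi+\frac{\x\Sigma}4G_{\mu\nu},\qquad \theta=\Big(\lambda_\al+\frac{d-1}4\x\Big)\Sigma.
\end{equation}
The metric correction $h$ of order $\phi^2$ obeys
\begin{equation}
\tfrac12Eh_{\mu\nu}+\nabla_{(\mu}\nabla^\rho h_{\nu)\rho}-\tfrac12\nabla_\mu\nabla_\nu\tr h=(d-1)T_{\mu\nu}-\theta\,G_{\mu\nu}, \label{lin}
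\end{equation}
where $Eh_{\mu\nu}=-\Box h_{\mu\nu}-2R_{\mu\rho\nu\sigma}h^{\rho\sigma}$.

The $\phi^3$ correction to the scalar and the $\phi^4$ correction to the metric enter the quartic action linearly. They multiply the leading field equations and leave no residue. The terms containing $h$ are $-\frac12\langle T,h\rangle$ and the quadratic gravitational action. By \eqref{lin} the latter equals $\frac14\langle T,h\rangle$. Hence
\begin{equation}
L_{2,k}=-\tfrac14\langle T,h\rangle-\tfrac12U_2\langle\Sigma,\Sigma\rangle. \label{exch}
\end{equation}
The linearized Einstein operator is symmetric under $\langle\,,\rangle$. Therefore $\langle T,h\rangle$ is the same for every power series solution of \eqref{lin}, in any gauge.

To include $\al=1$ it is convenient to have a continuous parameter. Introduce a second linear solution $\bar\Phi$ with exponent $\ba$, where
\[
\al,\ba>0,\qquad d=2k+2\al+2\ba.
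\]
We compute $-\frac14\langle\bar T,h\rangle$ for $\al,\ba\ne1$, and take $\bar\Phi\to\Phi$ at the end.

In an orthonormal frame, every tensor below is $z^{2\al}$ or $z^{2\ba}$ times a power series in $z$. Only the terms through relative order $z^{2k}$ affect a pairing, and we discard the rest. Covariant derivatives do not lower the order in $z$. Since $2k<d-2\al$ and $2k<d-2\ba$, the Einstein and Klein--Gordon equations can be solved to this accuracy without logarithms. We therefore take $g_z$ and $z^{-\al}\Phi$ to be polynomials in $z^2$ of degree $k$. All the orders $z^\beta$ that remain have $0<\beta<d$.

On a scalar of order $z^\beta$, the operator $\x$ acts to leading order as $\lambda_\beta>0$. On symmetric tensors of that order, $E$ acts to leading order with the eigenvalues $\lambda_\beta$, $\lambda_\beta+d+1$ and $\lambda_\beta+2d$ \cite{GL}. So on the truncated series, $\x+c$ is invertible for every constant $c\ge0$, and $E^{-1}$ exists and is a polynomial in $E$. In particular $E^{-1}$ preserves transverse traceless tensors.

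Define $\chi$ and $\cT$ by
\begin{equation}
d(\x+d+1)\chi=\theta,\qquad T=\cT+\nabla\nabla\chi+G\,(\x+d)\chi. \label{TT}
\end{equation}
The last two terms together are conserved and have trace $\theta$, so $\cT$ is transverse and traceless. Substitution shows that $h=2(d-1)E^{-1}\cT-2\chi G$ solves \eqref{lin}. Hence
\begin{equation}
-\frac14\langle\bar T,h\rangle=-\frac{d-1}2\langle\bar T,E^{-1}\cT\rangle+\frac12\Big\langle\bar\Sigma,\Big(\lambda_{\ba}+\frac{d-1}4\x\Big)\chi\Big\rangle. \label{step1}
\end{equation}
This expression is continuous in $\al$ and $\ba$, including at the value $1$.

\subsection{$n=2$: lift to the ambient space}

The ambient metric \cite{FG} is the cone
\begin{equation}
\tilde g=-ds^2+s^2G=2\varrho\,dt^2+2t\,dt\,d\varrho+t^2g_z,\qquad t=s/z,\quad \varrho=-z^2/2.
\end{equation}
It is smooth across $\varrho=0$, and $M$ is identified with $t=1$, $\varrho=0$. We say that a tensor $\tilde Z$ has weight $\beta$ if $s\tilde\nabla_s\tilde Z=-\beta\tilde Z$, and we write $Z$ for its restriction to $s=1$. A smooth scalar of weight $\beta$ restricts to $z^\beta$ times an even series. A smooth two-tensor of weight $\beta$ has components $O(z^{\beta-2})$ in a frame adapted to $s=1$.

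The function $\tilde\Phi=s^{-\al}\Phi$ is the harmonic extension of $\phi$ used in \cite{GJMS}. From it we form
\begin{equation}
\tilde\Sigma=\tilde\Phi^2,\qquad \tilde S_{AB}=\tilde\Phi\,\tilde\nabla_A\tilde\nabla_B\tilde\Phi,
\end{equation}
which are smooth, of weights $2\al$ and $2\al+2$. Let $\tB$ be the ambient wave operator, and put $\tB_L\tilde Z_{AB}=\tB\tilde Z_{AB}+2\tilde R_{ACBD}\tilde Z^{CD}$. On scalars and on symmetric tensors of weight $\beta$,
\begin{equation}
\tB\tilde f\big|_{s=1}=(\lambda_\beta-\x)f,\qquad \tB_L\tilde Z\big|_{s=1}=(\lambda_\beta-\cN)Z, \label{radial}
\end{equation}
where the operator $\cN$ acts along $s=1$ and does not depend on $\beta$.

To compute $\cN$, put $e_0=\partial_s$ and write
\[
Z=h^{\mu\nu}e_\mu e_\nu+v^\mu(e_\mu e_0+e_0e_\mu)+f\,e_0e_0\equiv(h,v,f).
\]
The contraction of two such tensors is $h\cdot\bar h-2v\cdot\bar v+f\bar f$, and $\cN$ is symmetric under its residue. On $s=1$ the connection is $\tilde\nabla_\mu e_0=e_\mu$, $\tilde\nabla_\mu e_\nu=\nabla_\mu e_\nu+G_{\mu\nu}e_0$. The ambient curvature is tangential and equals $R_{\mu\rho\nu\sigma}+G_{\mu\nu}G_{\rho\sigma}-G_{\mu\sigma}G_{\rho\nu}$. Applying the connection twice gives
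\begin{equation}
\cN\begin{pmatrix}h\\v\\f\end{pmatrix}=
\begin{pmatrix}Eh-4\nabla_{(\mu}v_{\nu)}-2(\tr h+f)G\\
-\Box v-(d+4)v-2\nabla\!\cdot\! h-2\nabla f\\
-\Box f-2(d+1)f-4\nabla\!\cdot\! v-2\,\tr h\end{pmatrix}. \label{N}
\end{equation}
On $(h,0,0)$ with $h$ transverse and traceless, $\cN$ reduces to $E$.

The components of $S$ are
\begin{equation}
S=\Big(\tfrac12\nabla\nabla\Sigma-\partial\Phi\partial\Phi+\al\Sigma G,\ \ \tfrac{\al+1}2\nabla\Sigma,\ \ \al(\al+1)\Sigma\Big). \label{S}
\end{equation}
For scalars $a,b,c,f$, write $[a,b,c,f]=(\nabla\nabla a+bG,\nabla c,f)$. By \eqref{TT}, $S=-\cT+[a_1,b_1,c_1,f_1]$ with
\[
a_1=\tfrac12\Sigma-\chi,\qquad b_1=\big(\al+\tfrac\x4\big)\Sigma-(\x+d)\chi,\qquad c_1=\tfrac{\al+1}2\Sigma,\qquad f_1=\al(\al+1)\Sigma.
\]
We solve $\cN Z=S$ with $Z=-E^{-1}\cT+[a,b,c,f]$. On the Einstein background,
\[
E(\nabla\nabla a+bG)=\nabla\nabla(\x+2d)a+G(\x+2d)b,\qquad \Box\nabla c=\nabla\!\cdot\!\nabla\nabla c=-\nabla(\x+d)c.
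\]
By \eqref{N}, it therefore suffices that
\begin{align*}
(\x+2d)a-4c&=a_1,& 2(\x+d)a-2b+(\x-4)c-2f&=c_1,\\
2\x a+(\x-2)b-2f&=b_1,& 2\x a-2(d+1)b+4\x c+(\x-2d-2)f&=f_1.
\end{align*}
In the variables $C=a+c$ and $Q=b+f$ this system is triangular:
\begin{gather}
(\x-\lambda_2)Q=\big(\al^2+\tfrac\x4\big)\Sigma-(\x+d+4)\chi,\qquad \lambda_2=2(d-2),\label{Q}\\
\x C=c_1-a_1+2Q,\qquad (\x+2d+4)a=a_1+4C,\qquad \x(b+2a)=b_1+2Q.\label{Ca}
\end{gather}
The operator $\x-\lambda_2$ is invertible on the even series that occur, because
\begin{equation}
\lambda_{2\al+2i}-\lambda_2=4(\al+i-1)(\ba+k-i-1)\neq0,\qquad 0\le i\le k. \label{nodes1}
\end{equation}

We now pair $Z$ with $\bar S$. Integration by parts gives $\langle\bar S,-E^{-1}\cT\rangle=\langle\bar T,E^{-1}\cT\rangle$. For the scalar part we use \eqref{S} and $\nabla\!\cdot\!(\partial\bar\Phi\partial\bar\Phi)=-\frac14\nabla\x\bar\Sigma$. This gives $\langle\bar S,[a,b,c,f]\rangle=\langle\bar\Sigma,\Xi\rangle$, where
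\begin{align*}
\Xi&=\x\big(\tfrac\x4+\tfrac d2-\ba\big)a-(\ba+1)\x c+\ba(\ba+1)(b+f)\\
&=\tfrac\x4(\x+2d+4)a-(\ba+1)\x C+\ba(\ba+1)Q\\
&=\big(\tfrac\x8-\tfrac{\al\ba}2\big)\Sigma-\big(\tfrac\x4+\ba\big)\chi+\ba(\ba-1)Q.
\end{align*}
The last line uses \eqref{Ca}.

Substitute $\langle\bar T,E^{-1}\cT\rangle=\langle\bar S,Z\rangle-\langle\bar\Sigma,\Xi\rangle$ in \eqref{step1}. The terms with $\chi$ and $Q$ combine into $\frac12\ba(\ba-1)\big[(d-1)Q-\chi\big]$. By \eqref{TT} and \eqref{Q},
\[
(\x-\lambda_2)\big[(d-1)Q-\chi\big]=(d-1)\big(\al^2+\tfrac\x4\big)\Sigma-\theta=d\,\al(\al-1)\Sigma.
\]
The auxiliary fields thus disappear, and
\begin{equation}
-\frac14\langle\bar T,h\rangle=-\frac{d-1}2\langle\bar S,Z\rangle+\Big\langle\bar\Sigma,\Big[\frac{d-1}{16}(\x-4\al\ba)+\frac{d\,\al\ba(\al-1)(\ba-1)}{2(\x-\lambda_2)}\Big]\Sigma\Big\rangle. \label{step2}
\end{equation}

\subsection{$n=2$, general $k$ and $d$}

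It remains to express the two inverse operators and the residues through ambient invariants. For an operator $A$ and nonzero numbers $\Lambda_i$, telescoping gives
\begin{equation}
A\sum_{j=0}^k\frac{\prod_{i<j}(\Lambda_i-A)}{\prod_{i\le j}\Lambda_i}=1-\prod_{i=0}^k\frac{\Lambda_i-A}{\Lambda_i}. \label{newton}
\end{equation}
Such expansions also underlie \cite{GJMS,GW}.

First take $A=\x-\lambda_2$, with $\Lambda_i$ given by \eqref{nodes1}, and act on $\Sigma$. By \eqref{radial}, the numerators are the restrictions of $\tB^j\tilde\Sigma$. Next take $A=\cN$, with
\begin{equation}
\Lambda_i=\lambda_{2\al+2+2i}=4(\al+i+1)(\ba+k-i-1)\neq0,\qquad 0\le i\le k,
\end{equation}
and act on $S$. The numerators are now the restrictions of $\tB_L^j\tilde S$. In both cases the remainder in \eqref{newton} is $O(z^{2\al+2k+2})$ and is discarded. With $(a)_j=a(a+1)\cdots(a+j-1)$, we obtain
\begin{equation}
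\frac{\Sigma}{\x-\lambda_2}=\sum_{j=0}^k\frac{\tB^j\tilde\Sigma\,\big|_{s=1}}{4^{j+1}(\al-1)_{j+1}(\ba+k-j-1)_{j+1}}, \label{inv1}
\end{equation}
and a second solution of $\cN Z=S$,
\begin{equation}
Z=\sum_{j=0}^k\frac{\tB_L^j\tilde S\,\big|_{s=1}}{4^{j+1}(\al+1)_{j+1}(\ba+k-j-1)_{j+1}}. \label{inv2}
\end{equation}

The same construction gives a tensor $\bar Z$ with $\cN\bar Z=\bar S$. Since $\cN$ is symmetric, $\langle\bar S,Z\rangle=\langle\bar Z,S\rangle$ for every solution $Z$. We may therefore use \eqref{inv2} in \eqref{step2}. Its $j$-th term pairs with $\bar S$ to a smooth ambient scalar of weight $d-2(k-2-j)$. Only $j\le k-2$ can have a residue.

Finally, let $\tilde f$ be a smooth scalar of weight $d-2l$. Since $\langle\x f\rangle=0$, equation \eqref{radial} gives
\[
\big\langle\tB^l\tilde f\,\big|_{s=1}\big\rangle=\langle f\rangle\prod_{i=0}^{l-1}\lambda_{d-2l+2i}.
\]
The function on the left is $O(z^d)$, so its residue is the integral over $M$ of its leading coefficient. Thus
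\begin{equation}
\langle f\rangle=\frac1{4^l\,l!\,(\frac d2-l)_l}\int\tB^l\tilde f. \label{resid}
\end{equation}
This is the argument used for renormalized curvature integrals in \cite{CKLTY}.

When \eqref{inv1} is inserted in \eqref{step2}, the factors $\al-1$ and $\ba-1$ in the denominators cancel. Both sides are then continuous in $\al$ and $\ba$, and we may set $\bar\Phi=\Phi$ for every $\al>0$. Define
\begin{align}
\cX_j&=\frac{1}{4^{k-j}(k-j)!\,(2\al+j)_{k-j}}\int\tB^{k-j}\big(\tilde\Sigma\,\tB^j\tilde\Sigma\big),&&0\le j\le k,\\
\cY_j&=\frac{1}{4^{k-j-2}(k-j-2)!\,(2\al+j+2)_{k-j-2}}\int\tB^{k-j-2}\big(\tilde S^{AB}\,\tB_L^j\tilde S_{AB}\big),&&0\le j\le k-2,
\end{align}
with $\cX_1=0$ if $k=0$. By \eqref{radial} and \eqref{resid}, $\langle\Sigma,(\x-4\al^2)\Sigma\rangle=4k\al\,\cX_0-\cX_1$. Collecting \eqref{exch}, \eqref{step2}, \eqref{inv1} and \eqref{inv2}, we arrive at the four-source anomaly for $d=2k+4\al$:
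\begin{equation}
\boxed{\begin{aligned}
L_{2,k}={}&\Big(\frac{(d-1)k\al}4-\frac{U_2}2\Big)\cX_0-\frac{d-1}{16}\,\cX_1+\frac{d\,\al^2}{2\cdot4^{k+1}\,[(\al)_k]^2}\,\cX_k\\
&+\frac{d\,\al^2(\al-1)}2\sum_{j=0}^{k-1}\frac{\cX_j}{4^{j+1}(\al)_j\,(\al+k-j-1)_{j+1}}\\
&-\frac{d-1}2\sum_{j=0}^{k-2}\frac{\cY_j}{4^{j+1}(\al+1)_{j+1}\,(\al+k-j-1)_{j+1}}\,.
\end{aligned}}\label{main}
\end{equation}

The formula holds for every $k\ge0$, every boundary metric and every source. Each integrand is a complete ambient contraction of weight $d$. It contains $2k$ boundary derivatives, so it involves only the uniquely determined coefficients of $\tilde g$ and $\tilde\Phi$. Every term is therefore Weyl invariant by itself \cite{FG}.

\subsection{$n=2$, $k=0,1,2$}

We compare \eqref{main} with section \ref{low} for a free scalar. For $k=0$ it gives $\frac{d\al^2}8\int\phi^4=\frac{\al^3}2\int\phi^4$ at once.

For $k=1,2$ we use the metric $\hat g$, so that $\phi=1$, together with
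\[
\sqrt{g_z}=\sqrt{\hat g}\,\big(1-\tfrac12Jz^2+\tfrac14\sigma_2z^4+\cdots\big).
\]
For $k=1$ one finds $\Phi=z^\al(1-\frac14Jz^2)$, and hence
\[
\cX_0=-\tfrac32\int J,\qquad \cX_1=-2\al\int J.
\]
For $k=2$, up to a total derivative at order $z^4$,
\[
\Phi=z^\al\Big[1-\frac{\al J}{4(\al+1)}z^2+\Big(\frac{\sigma_2}8-\frac{\al J^2}{32(\al+1)}\Big)z^4\Big].
\]
On $M$ we also have $|\tilde\nabla\tilde\nabla\tilde\Phi|^2=\frac14\tB^2\tilde\Sigma$. Then
\[
\cX_0=\int\Big[\frac{3\al(2\al+1)}{8(\al+1)^2}J^2+\frac34\sigma_2\Big],\qquad \cX_1=\frac{8\al}3\cX_0,\qquad \cX_2=4\cY_0=\int\big(4\al^2J^2+8\al\sigma_2\big).
\]
Inserting these values in \eqref{main} reproduces $L_{2,1}$ in \eqref{ex1} and both coefficients in \eqref{ex2}, for all $\al$.

\section{Discussion}

We have determined the integrated matter anomaly of Einstein--scalar gravity completely for $n=2$ at every $k$, and for $k\le3$ at every $n$. For the remaining orders we found the terms quadratic in the Ricci tensor of $\hat g$. Under the condition \eqref{class} we fixed the signs of these terms and the sign of the anomaly on the sphere.

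It was suggested in \cite{Mir} that an anomaly proportional to a pure power of the source requires bulk self-interactions. Equation \eqref{sphere} shows that gravity alone produces one at every resonance. A self-interaction is instead needed to cancel it. For $n=2$ and $k=0$, the cancellation occurs at $U_2=\al^3$ by \eqref{main}. The zeros found in \cite{Mir} come from the factor $2k/d$ in \eqref{bare}.

For a relevant operator, $k\ge3$ requires $d\ge7$. The evaluation of the residue in section \ref{amb}, however, used $\al>0$ only to keep certain denominators away from zero. Suppose that $d$ is odd and $2k>d$. Then $2\al$ is half an odd integer, none of those denominators vanishes, and the Einstein metric exists to all orders. So \eqref{main} also gives the residue of the quartic action for irrelevant operators in $d=3$ and $d=5$. Reading that residue as the anomaly of a renormalized theory requires multi-trace counterterms of the kind studied in \cite{vR}, which we have not analyzed.

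Two further questions are left open. We have not classified the total derivatives in the local anomaly. For $n\ge3$ and $k\ge4$, the terms of cubic and higher order in the Ricci tensor are fixed by the recursion \eqref{rec}, but we have no closed expression for them. Extending section \ref{amb} to $n=3$ would require the cubic graviton vertex in ambient form.

\begin{thebibliography}{99}
\bibitem{Mal} J.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{GKP} S.~Gubser, I.~Klebanov and A.~Polyakov, \emph{Gauge theory correlators from non-critical string theory}, hep-th/9802109.
\bibitem{Wit} E.~Witten, \emph{Anti de Sitter space and holography}, hep-th/9802150.
\bibitem{HS} M.~Henningson and K.~Skenderis, \emph{The holographic Weyl anomaly}, hep-th/9806087.
\bibitem{HSS} S.~de Haro, K.~Skenderis and S.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
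\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The ambient metric}, arXiv:0710.0919.
\bibitem{HMS} L.-Y.~Hung, R.~Myers and M.~Smolkin, \emph{Some calculable contributions to holographic entanglement entropy}, arXiv:1105.6055.
\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~Mason and G.~Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J.\ London Math.\ Soc.\ 46 (1992) 557.
\bibitem{PetS} A.~Petkou and K.~Skenderis, \emph{A non-renormalization theorem for conformal anomalies}, hep-th/9906030.
\bibitem{GZ} C.~R.~Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, math/0109089.
\bibitem{Juhl} A.~Juhl, \emph{Explicit formulas for GJMS-operators and $Q$-curvatures}, arXiv:1108.0273.
\bibitem{Mir} M.~Mir, \emph{On holographic Weyl anomaly}, arXiv:1307.5514.
\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, \emph{On the holographic renormalization group}, hep-th/9912012.
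\bibitem{PS} I.~Papadimitriou and K.~Skenderis, \emph{AdS/CFT correspondence and geometry}, hep-th/0404176.
\bibitem{Pap} I.~Papadimitriou, \emph{Holographic renormalization of general dilaton-axion gravity}, arXiv:1106.4826.
\bibitem{EH} H.~Elvang and M.~Hadjiantonis, \emph{A practical approach to the Hamilton--Jacobi formulation of holographic renormalization}, arXiv:1603.04485.
\bibitem{RSZ} S.~Rajagopal, A.~Stergiou and Y.~Zhu, \emph{Holographic trace anomaly and local renormalization group}, arXiv:1508.01210.
\bibitem{vR} B.~van Rees, \emph{Irrelevant deformations and the holographic Callan--Symanzik equation}, arXiv:1105.5396.
\bibitem{BMS1} A.~Bzowski, P.~McFadden and K.~Skenderis, \emph{Scalar 3-point functions in CFT: renormalisation, beta functions and anomalies}, arXiv:1510.08442.
\bibitem{BMS2} A.~Bzowski, P.~McFadden and K.~Skenderis, \emph{A handbook of holographic 4-point functions}, arXiv:2207.02872.
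\bibitem{DFMMR} E.~D'Hoker, D.~Freedman, S.~Mathur, A.~Matusis and L.~Rastelli, \emph{Graviton exchange and complete 4-point functions in the AdS/CFT correspondence}, hep-th/9903196.
\bibitem{CGP} M.~Costa, V.~Gon\c{c}alves and J.~Penedones, \emph{Spinning AdS propagators}, arXiv:1404.5625.
\bibitem{CLY} J.~Case, Y.-J.~Lin and W.~Yuan, \emph{Curved versions of the Ovsienko--Redou operators}, arXiv:2206.02476.
\bibitem{CC} J.~Case and O.~Cieslak, \emph{A general construction of conformally covariant tridifferential operators}, arXiv:2511.10402.
\bibitem{PSS} J.~Parry, D.~Salopek and J.~Stewart, \emph{Solving the Hamilton--Jacobi equation for general relativity}, gr-qc/9310020.
\bibitem{BST} M.~Ba\~nados, A.~Schwimmer and S.~Theisen, \emph{Remarks on resonant scalars in the AdS/CFT correspondence}, hep-th/0604165.
\bibitem{PS2} I.~Papadimitriou and K.~Skenderis, \emph{Correlation functions in holographic RG flows}, hep-th/0407071.
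\bibitem{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv.\ Math.\ 87 (1991) 186.
\bibitem{GW} A.~R.~Gover and A.~Waldron, \emph{Boundary calculus for conformally compact manifolds}, arXiv:1104.2991.
\bibitem{CKLTY} J.~Case, A.~Khaitan, Y.-J.~Lin, A.~Tyrrell and W.~Yuan, \emph{Computing renormalized curvature integrals on Poincar\'e--Einstein manifolds}, arXiv:2404.11319.
\end{thebibliography}

\end{document}
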